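\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{Finitely many relations force matching: a general criterion for interval maps and continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An interval map has matching at a discontinuity if the orbits of the two one-sided limits meet. This is known to happen for almost every parameter in several families, among them the symmetric golden maps and the $\alpha$-continued fraction maps, by arguments particular to each family. We give a general necessary and sufficient condition. Consider transitive expanding maps with arbitrary fixed analytic branches, whose discontinuities move without resonance. For almost every parameter, matching holds if and only if the two orbits take only finitely many positions relative to each other, and if and only if the invariant density is continuous on some interval. The same argument gives matching on an open set of full measure for every expanding family of $\alpha$-continued fractions over a discrete group. This answers a question of Calta, Kraaikamp and Schmidt and confirms their prediction for triangle groups. For the $(N,\alpha)$-expansions, where the group is not discrete, we prove that matching fails on a set of positive measure for every $N\ge2$.
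\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The digit statistics of a number expansion generated by a piecewise expanding interval map are read off from an absolutely continuous invariant measure. As a rule, the density of this measure jumps at every point on the forward orbits of the discontinuities, so it has no finite description. If the orbits of the left and right limits at each discontinuity meet, however, the jumps can cancel. This is called \emph{matching}. It looks like a coincidence, yet in many natural families it occurs for almost every parameter.

In \cite{DS}, Dajani and Sanderson prove this for the symmetric golden maps, and use it to find invariant densities and digit frequencies. They first observe that the difference between the two orbits takes at most four values (\cite[Proposition 2.1]{DS}). They then analyse the transitions between these values to show that the value $0$ is almost always reached. Such an analysis is available only when the combinatorics can be written out. Calta, Kraaikamp and Schmidt ask in \cite[\S1.2]{CKS2} which properties of a family guarantee that matching intervals exist and have full measure.

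The present article shows that the finiteness alone is enough, with no assumption on the algebraic form of the branches. Let $f_1,\dots,f_r$ be real analytic diffeomorphisms between open intervals. Let $c_0(a)<\dots<c_r(a)$ depend analytically on a parameter $a$ in an open interval, with $[c_{i-1}(a),c_i(a)]$ inside the domain of $f_i$. Suppose that
\[T_a(x):=f_i(x),\qquad c_{i-1}(a)<x<c_i(a),\]
maps $X_a:=[c_0(a),c_r(a)]$ into itself and is \emph{expanding}, meaning that
\begin{equation}\label{exp}
|(T_a^n)'|\ge\kappa\theta^n\qquad(n\ge0)
\end{equation}
with $\kappa>0$ and $\theta>1$ locally independent of $a$. The points $c_1,\dots,c_{r-1}$ are the \emph{cuts}. If none of them is constant in $a$, we call $\{T_a\}$ a \emph{sliding family}. Let $\G$ consist of the identity and all compositions of the maps $f_i^{\pm1}$. The family is \emph{non-resonant} if an identity $\phi(c_i(a))=c_j(a)$ between cuts, with $\phi\in\G$, can hold on an interval of parameters only when $T_a\circ\phi=T_a$ near $c_i(a)$. For $i=j$ this is automatic.

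For a cut $c$ of $T=T_a$, let $F_n^-$ and $F_n^+$ be the analytic germs at $c$ which agree with $T^n$ immediately to the left and right of $c$. We say that $c$ has \emph{matching} if $F_n^-=F_m^+$ for some $n,m\ge1$. In particular the two orbits meet, with equal derivatives. We say that $c$ is \emph{finitely related} over an open interval $J\subset X_a$ if there is a finite set $\F\subset\G$ of maps defined on $J$ such that, for every large $n$ with $F_n^-(c)\in J$,
\begin{equation}\label{rel}
F_m^+=g\circ F_n^-\quad\text{for some }m\ge1\text{ and }g\in\F.
\end{equation}
For maps of constant slope this holds whenever $F_n^+(c)-F_n^-(c)$ takes finitely many values. Finally, $\G$ is \emph{locally discrete} if no sequence of non-identity elements converges uniformly to the identity on an interval.

\begin{thm}\label{main}
Let $\{T_a\}$ be a non-resonant sliding family of topologically transitive maps. For Lebesgue-a.e.\ $a$ the following are equivalent:
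\begin{enumerate}
\item[(i)] every cut is finitely related over some interval;
\item[(ii)] every cut has matching;
\item[(iii)] the invariant density has finitely many discontinuities;
\item[(iv)] the invariant density is continuous on some open subinterval of $X_a$.
\end{enumerate}
If $\G$ is locally discrete, then (ii) holds on an open set of parameters of full measure.
\end{thm}

The argument also applies to maps with infinitely many branches. Let $\Gamma<\mathrm{PGL}_2(\R)$ be a countable group containing a translation $A(x)=x+t$, $t>0$. Let $R$ be a map on $\R$ with finitely many break points, given by an element of $\Gamma$ on each complementary interval. We call the maps
\[T_a(x):=R(x)-t\left\lfloor\frac{R(x)-a}{t}\right\rfloor,\qquad x\in X_a:=[a,a+t],\]
a \emph{continued fraction family} over $\Gamma$, on any open parameter interval where (\ref{exp}) holds.

\begin{thm}\label{discrete}
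In every continued fraction family over a discrete group, the orbits of $a$ and $a+t$ match for all $a$ in an open set of full measure. In particular, for all $m,n\ge3$, the maps associated in \cite{CKS1} with the triangle group $G_{m,n}$ have matching on an open set of parameters of full measure.
\end{thm}

The case $m=3$ of the last statement is the main theorem of \cite{CKS1}, and the case $m>3$ is predicted in \cite[\S1.2]{CKS2}. Our third result concerns a much studied family over a non-discrete group. The \emph{$(N,\alpha)$-expansions} of \cite{KL1} are obtained from $R(x)=N/x$ and $t=1$, with parameter $a=\alpha\in(0,\sqrt N-1]$.

\begin{thm}\label{Nthm}
For every integer $N\ge2$, the set of $\alpha$ for which the orbits of $\alpha$ and $\alpha+1$ under the $(N,\alpha)$-expansion map never meet has positive Lebesgue measure. It has positive lower density at $0$.
\end{thm}

Matching on a set of full measure has been established for Nakada's $\alpha$-continued fractions in \cite{CT} and \cite{KSS}, for $(a,b)$-continued fractions in \cite{KU1} and for the Tanaka--Ito maps in \cite{CLS}. Boundary maps of surface groups are treated in \cite{KU2}. Piecewise linear examples are found in \cite{BCK}, \cite{BCMP}, \cite{DK}, \cite{DS} and \cite{DH}, and density of the critical orbit is brought to bear on matching in \cite{BKe}. Several of these papers also describe the matching intervals explicitly, which our method does not do. The $(N,\alpha)$-expansions have matching intervals for every $N$ (\cite{CK}). They have none in parameter regions where all digits are coprime to $N$ (\cite{KL2}), but there are no such regions when $N$ is even.

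The central step below is to choose the set $\F$ in (\ref{rel}) as small as possible, so that the dynamics permutes it. A relation created at a cut must then be the image of a relation present before the cut, and looking from the other side of the cut shows that this earlier relation leads to matching. Minimal sets of non-merging states are familiar from the coincidence rank of substitutions (\cite{BKw}) and from synchronising automata, which are applied to continued fractions in \cite{P}. Our treatment of the parameter follows the pattern of \cite{BM} and \cite{Sch}. For Theorem \ref{Nthm} we regard the two orbits as walks on a $p$-adic tree and use a spectral gap of the type found in \cite{Ke} and \cite{St}.

In \S\ref{matching} we prove a matching criterion for a single map (\S\ref{criterion}) and check its hypotheses for almost every parameter (\S\ref{ae}). Theorems \ref{main}, \ref{discrete} and \ref{Nthm} are proved in \S\S\ref{measures}, \ref{groups} and \ref{Nsec}, respectively. Three technical lemmas are deferred to an appendix (\S\ref{appendix}).

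\section{Matching for expanding maps}\label{matching}

The following setting covers both kinds of family. Let $X$ be a compact interval and $\Sigma\subset X$ a closed countable set. Let $T:X\setminus\Sigma\to X$ be real analytic and satisfy (\ref{exp}). At an endpoint of $X$ outside $\Sigma$, the branch is assumed to extend analytically. A \emph{cut} is an isolated point of $\Sigma$, interior to $X$, across which both adjacent branches extend as analytic diffeomorphisms. We fix a countable set $\G$ of analytic diffeomorphisms between open intervals which contains the identity and the extended branches, and is closed under inverses and composition. Composition is written as juxtaposition. A point is \emph{regular} if its forward orbit avoids $\Sigma$. All but countably many points are regular.

In a sliding family, $\Sigma=\Sigma_a$ is the set of cuts. In a continued fraction family, $\G$ is generated by the restrictions of elements of $\Gamma$ to the intervals on which they are finite, and $\Sigma_a$ consists of the break points and poles of $R$ in $X_a$ and the points $c\in X_a$ with $R(c)\in a+t\Z$. Cuts of the last kind, and all cuts of a sliding family, are called \emph{moving cuts}. The one-sided images of a moving cut in a continued fraction family are $a$ and $a+t$. Matching at such a cut is what Theorem \ref{discrete} asserts.

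In both kinds of family $|T_a''|/|T_a'|^2$ is bounded. The chain rule and (\ref{exp}) therefore give a constant $D$, locally independent of $a$, with
\begin{equation}\label{dist}
|(T_a^n)''|\le D\,|(T_a^n)'|^2\qquad(n\ge1).
\end{equation}

\subsection{A criterion for matching}\label{criterion}

\begin{defn}
A cut $c$ is \emph{non-resonant} if every $\phi\in\G$ with $\phi(c)\in\Sigma$ satisfies $T\phi=T$ on a punctured neighbourhood of $c$. A point $z$ is a \emph{precursor} of $c$ if there are $\psi\in\G$ and $\ell\ge1$ such that $\psi(z)=c$ and $T^\ell=T\psi$ on a punctured neighbourhood of $z$.
\end{defn}

Every iterated preimage of $c$ in the interior of $X$ is a precursor. If $c$ is non-resonant, both points $F_1^\pm(c)$ are regular. Indeed, if $F_n^\pm(c)\in\Sigma$ with $n\ge1$ minimal, then $T^{n+1}=T$ on one side of $c$. So $T^n$ is the identity on an interval, contrary to (\ref{exp}). Hence all the germs $F_n^\pm$ exist, and we write $x_n:=F_n^-(c)$.

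Two maps $g,h\in\G$ \emph{merge} at $x$ if $T^pg=T^qh$ on a neighbourhood of $x$ for some $p,q\ge0$. Among maps sending $x$ to regular interior points, merging at $x$ is an equivalence relation.

\begin{prop}\label{key}
Let $c$ be a non-resonant cut. Suppose that $c$ is finitely related over an interval $J$ in which both the orbit $\{x_n\}$ and the precursors of $c$ are dense. Then $c$ has matching.
\end{prop}
\begin{proof}
The hypotheses pass to subintervals. Shrinking $J$, we may assume that the set $\F$ in (\ref{rel}) has the least cardinality possible over any subinterval of $J$. Say that $n$ \emph{uses} $g$ if $x_n\in J$ and $F_m^+=gF_n^-$ for some $m$. Suppose that $c$ does not have matching. We establish five facts.

\smallskip
(a) \emph{For each $g\in\F$, every subinterval of $J$ contains points $x_n$ with arbitrarily large $n$ using $g$.} Otherwise $g$ could be discarded over that subinterval. In particular $g(J)\subset X$.

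\smallskip
(b) \emph{Distinct elements of $\F$ merge at no point of $J$.} If $T^pg=T^qh$ on a small subinterval, then every $n$ which uses $g$ or $h$ there also uses this common map. It could replace them both.

\smallskip
(c) \emph{No $g\in\F$ merges with the identity at a point of $J$.} If $T^pg=T^q$ on a subinterval, take $x_n$ in it with $F_m^+=gF_n^-$, by (a). Then $F_{m+p}^+=F_{n+q}^-$, which is matching.

\smallskip
Now fix a precursor $z\in J$, with associated $\psi$ and $\ell$, and fix an $n$ which uses some element of $\F$. Put
\[\Phi:=F_n^-\psi,\qquad k:=n+\ell-1.\]
Then $\Phi(z)=x_n\in J$. Call the two sides of $z$ \emph{negative} and \emph{positive} according as $\psi$ maps them to the left or the right of $c$. On the negative side, $\Phi=T^k$.

\smallskip
(d) \emph{For each $g\in\F$, the points $g(z)$ and $g(x_n)$ are regular.} Suppose $T^ig(z)\in\Sigma$ with $i$ minimal. Non-resonance, applied to $T^ig\psi^{-1}$, gives $T^{i+1}g=T\psi=T^\ell$ on either side of $z$. This contradicts (c). Suppose instead that $T^ig(x_n)\in\Sigma$ with $i$ minimal. Non-resonance, applied to $T^igF_n^-$, gives $T^{i+1}gT^n=T$ to the left of $c$. Composing with $T^{n-1}$, we see that $T^{i+n}g$ is the identity on one side of $x_n$. This also contradicts (c).

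\smallskip
(e) \emph{For each $g\in\F$ there is $g^*\in\F$ such that $g$ and $g^*\Phi$ merge at $z$.} By (a) there are indices $j\to\infty$ using $g$ such that $x_j\to z$ from the negative side. Then $x_{j+k}=\Phi(x_j)\in J$, and along a subsequence $j+k$ uses a fixed $g^*\in\F$. Thus
\[F_m^+=gF_j^-\qquad\text{and}\qquad F_{m'}^+=g^*\Phi F_j^-\]
for some $m,m'$ depending on $j$. With $p:=|m-m'|$, it follows that
\[T^pg=g^*\Phi\qquad\text{or}\qquad g=T^pg^*\Phi\]
near $x_j$. The derivatives of $g$ and $g^*\Phi$ are bounded away from $0$ and $\infty$ near $z$, so $p$ is bounded by (\ref{exp}). Along a further subsequence the same identity holds with the same $p$. By (d), both of its sides are analytic on a fixed interval around $z$. They agree near some $x_j$ in that interval, and hence on all of it.

\smallskip
By (b) and (d), the map $g\mapsto g^*$ is injective. Since $\F$ is finite, it is surjective. So we may choose $g$ such that $n$ uses $g^*$, and then $g^*\Phi=F_m^+\psi$ for some $m$. By (e), there are $p,q$ with
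\[T^pg=F_{m+q}^+\psi\]
on a full neighbourhood of $z$. On the positive side of $z$, the right-hand side equals $T^{m+q+\ell-1}$. Thus $g$ merges with the identity there, contrary to (c).
\end{proof}

\begin{remark}
Resonance is a real obstruction. Let $Z$ be an odd piecewise linear map of $[-1,1]$ with slopes $\pm3$, and let $T_a=Z$ for $|x|<a$ and $T_a=-Z$ for $|x|>a$. For all but countably many $a$, the cut $a$ satisfies $F_n^+=-F_n^-$ for all $n$. It is finitely related and has no matching.
\end{remark}

\subsection{Matching almost everywhere}\label{ae}

In this subsection $\{T_a\}$ is either a non-resonant sliding family or a continued fraction family.

\begin{lem}\label{nonres}
For all but countably many $a$, every moving cut of $T_a$ is non-resonant. If such a cut has matching, then it has matching for all nearby parameters.
\end{lem}
\begin{proof}
In a sliding family, each of the countably many analytic functions $\phi\circ c_i-c_j$ either vanishes identically or has countably many zeros on each component of its domain. This gives the first statement.

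In a continued fraction family, discard the fixed points of non-trivial elements of $\Gamma$ and the $\Gamma$-orbits of $\infty$ and of the break points. A moving cut $c$ lies in $\Gamma a$. If $\phi(c)\in\Sigma_a$, we must therefore have $R\phi(c)=A^jR(c)$ for some $j$. The stabiliser of $c$ is trivial, so $R\phi=A^jR$ near $c$. The point $\phi(c)$ is not an endpoint of $X_a$, since otherwise the branch of $R$ there would be a power of $A$, contrary to (\ref{exp}). Hence $T_a\phi=T_a$ near $c$.

Finally, matching at a non-resonant cut is an identity between two compositions of branches, taken along finite orbit segments which avoid $\Sigma_a$. Nearby parameters use the same branches.
\end{proof}

Fix a moving cut $c(a)$. Since the zeros of $c'$ are isolated, we may work on a small parameter interval on which $|c'|$ is bounded above and below. Let $\omega_n(a)$ be the largest open interval of parameters $b$ around $a$ on which $x_1(b),\dots,x_{n-1}(b)\notin\Sigma_b$. On it, $x_n$ is a fixed composition of branches applied to $c(b)$. By (\ref{exp}) and (\ref{dist}),
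\begin{equation}\label{pardist}
\inf_{\omega_n(a)}|x_n'|\ge C^{-1}\theta^n\qquad\text{and}\qquad\sup_{\omega_n(a)}|x_n'|\le C\inf_{\omega_n(a)}|x_n'|
\end{equation}
for a constant $C$.

\begin{lem}\label{growth}
For a.e.\ $a$, the lengths of the intervals $x_n(\omega_n(a))$ do not tend to $0$.
\end{lem}
\begin{proof}
See \S\ref{appendix}.
\end{proof}

\begin{prop}\label{dense}
For a.e.\ $a$, the orbit $\{x_n(a)\}$ is dense in some interval. If $T_a$ is also transitive, the orbit is dense in $X_a$.
\end{prop}
\begin{proof}
For an open interval $V$ with rational endpoints, let $P_V$ be the set of parameters whose orbit $\{x_n\}$ misses $V$. Almost every $a$ satisfies Lemma \ref{growth} and is a density point of each $P_V$ containing it. For such $a$ there is an interval $J$ contained in $x_n(\omega_n(a))$ for infinitely many $n$. Let $V\subset J$. By (\ref{pardist}), these intervals $\omega_n(a)$ shrink to $a$, and a fixed proportion of each lies outside $P_V$. Hence $a\notin P_V$, so the orbit is dense in $J$. It is then dense in every forward image of $J$, which gives the second statement.
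\end{proof}

The first half of the next proof is an argument of Li and Yorke (\cite{LiY}).

\begin{lem}\label{preimages}
If $T$ is a transitive map from a sliding family, then the iterated preimages of a non-resonant cut $c$ are dense.
\end{lem}
\begin{proof}
Let $U\subset X\setminus\Sigma$ be an open interval whose endpoints are not in the countable set $\G c$. The set $O:=\bigcup_{n\ge0}T^n(U)$ is open and dense in $X$. We must show that $c\in O$.

Consider the finite list consisting of $U$ and the intervals into which $\Sigma$ divides those components of $O$ that it meets. Each $y\in O\setminus U$ ends an orbit segment starting in $U$. Take the last earlier point of this segment which lies in a listed interval $V$. The subsequent images of $V$ are not cut before they reach $y$, so the component of $y$ has length at least $\kappa|V|$. Hence $O$ has finitely many components, and $\partial O=X\setminus O$ is finite.

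Since $O=U\cup T(O\setminus\Sigma)$, each point of $\partial O$ is an endpoint of $U$, a one-sided image of a cut, or the image of a point of $\partial O\setminus\Sigma$. Suppose $c\in\partial O$, and trace it backwards. We cannot reach an endpoint of $U$. We cannot enter a cycle in $\partial O\setminus\Sigma$, because its forward orbit would not contain $c$. So $c$ lies on a one-sided forward orbit of a cut $c'$, say at time $j\ge1$. Non-resonance, applied to the inverse of the corresponding germ, gives $T=T^{j+1}$ on one side of $c'$. This contradicts (\ref{exp}).
\end{proof}

\begin{lem}\label{locdisc}
In a sliding family with $\G$ locally discrete, every cut is finitely related over every sufficiently short interval.
\end{lem}
\begin{proof}
Let $\Lambda:=\sup|T'|$. For large $n$ choose $m$ such that $g_n:=F_m^+(F_n^-)^{-1}$ satisfies $1\le|g_n'(x_n)|\le\Lambda$. The branches extend a definite distance beyond their intervals of definition. By (\ref{exp}) and the usual distortion estimate, there is thus an $s>0$ such that all compositions $(F_j^\pm)^{-1}$ are defined on the $s$-neighbourhood of $F_j^\pm(c)$, with distortion at most $2$. So $g_n$ is defined, and uniformly bi-Lipschitz, within distance $s/(4\Lambda)$ of $x_n$.

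Let $J$ be shorter than $s/(4\Lambda)$. Suppose that the $g_n$ with $x_n\in J$ include infinitely many distinct maps on $J$. Then some sequence $h_i$ of distinct ones converges uniformly on $J$, and $h_{i+1}^{-1}h_i$ tends to the identity on a subinterval. By analyticity none of these maps is the identity, a contradiction.
\end{proof}

\section{Invariant measures and continued fractions}

\subsection{Invariant measures}\label{measures}

A transitive map $T$ from a sliding family has a unique absolutely continuous invariant probability measure, whose density $\rho$ has bounded variation (\cite{LaY}, \cite{LiY}). Extend $\rho$ by zero outside $X$, and let $\Delta(y):=\rho(y^+)-\rho(y^-)$. Discontinuities of $\rho$ are understood as points where $\Delta\ne0$. Formula (\ref{jumps}) below is the non-linear counterpart of the expressions in \cite{Ko}; compare also \cite{BCMP}.

\begin{prop}\label{density}
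Suppose that all cuts of $T$ are non-resonant. If they all have matching, then $\rho$ has finitely many discontinuities. If a cut $c$ does not have matching, then $\rho$ is discontinuous at every point $F_n^-(c)$.
\end{prop}
\begin{proof}
Write $F_{n,c}^\pm$ to indicate the cut. Taking one-sided limits in the equation $\rho(y)=\sum_{Tx=y}\rho(x)/|T'(x)|$ gives $\Delta=\mathcal K\Delta+\sigma$. Here
\[\mathcal K\Delta(y):=\sum_{x\notin\Sigma,\ Tx=y}\frac{\Delta(x)}{T'(x)},\]
and $\sigma$ places the weight $\pm\rho(c^\pm)/(F_{1,c}^\pm)'(c)$ at $F_{1,c}^\pm(c)$ for each cut $c$ and each sign. We have $\Delta\in\ell^1(X)$ and $\|\mathcal K^n\|_{\ell^1}\le\kappa^{-1}\theta^{-n}$. Hence $\Delta=\sum_n\mathcal K^n\sigma$. The images of cuts are regular, so this reads
\begin{equation}\label{jumps}
\Delta(y)=\sum_{(c,\pm,n):\ F_{n,c}^\pm(c)=y}\frac{\pm\rho(c^\pm)}{(F_{n,c}^\pm)'(c)}.
\end{equation}
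No cut lies on these orbits, so $\rho(c^+)=\rho(c^-)$ for every cut. This value is positive, because $\rho$ is bounded below on some interval, and that interval contains an iterated preimage of $c$ by Lemma \ref{preimages}. If $c$ has matching, all but finitely many of its terms in (\ref{jumps}) cancel in pairs. This proves the first statement.

A term of (\ref{jumps}) is positive exactly when its germ carries the relevant side of its cut to the right of $y$. Suppose that $\Delta$ vanishes at $y=F_{n,c}^-(c)$. Then some term $(c',\pm,m)$ at $y$ has sign opposite to that of $(c,-,n)$. The map $\phi:=(F_{m,c'}^\pm)^{-1}F_{n,c}^-$ sends $c$ to $c'$, and sends the right side of $c$ to the side $\pm$ of $c'$. By non-resonance, $F_{n,c}^-=T^m\phi=T^m$ to the right of $c$. Thus $c$ has matching.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{nonres} and \ref{preimages} and Proposition \ref{dense}, for a.e.\ $a$ every cut is non-resonant and has a dense left orbit and dense precursors. For such $a$, (i) implies (ii) by Proposition \ref{key}, and (ii) implies (i) with $\F=\{\mathrm{id}\}$. Proposition \ref{density} shows that (ii) implies (iii) and that (iv) implies (ii). Clearly (iii) implies (iv). The last statement follows from Lemmas \ref{locdisc} and \ref{nonres}.
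\end{proof}

\begin{eg}
Let $\beta$ be the golden mean. After rescaling by $1/\alpha$, the symmetric golden maps $S_\alpha$ of \cite{DS}, $1<\alpha<\beta$, have the fixed branches $\beta x+1$, $\beta x$, $\beta x-1$ and the cuts $\pm1/(\alpha\beta)$. All elements of $\G$ are increasing while the cuts move in opposite directions, so the family is non-resonant. The maps are transitive, as they have ergodic measures equivalent to Lebesgue measure. Proposition 2.1 of \cite{DS} gives (i), with $\F$ the translations by $0,-1/\beta,-1,-\beta$. Matching for a.e.\ $\alpha$ follows without examining the transitions between them.
\end{eg}

\subsection{Discrete groups}\label{groups}

Let $\Gamma$ be discrete and contain $A$. For $g\in\Gamma$, let $q(g)$ be the absolute value of the lower left entry of a matrix for $g$ of determinant $\pm1$. Then
\begin{equation}\label{shimizu}
2q(g)=\frac{|g''|}{|g'|^{3/2}},\qquad\text{and}\qquad q(g)\ge1/t\ \text{ unless }|g'|\equiv1.
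\end{equation}
The identity is a direct computation. For the inequality, Shimizu's lemma (\cite{Sh}) says that each orientation-preserving element of $\Gamma$ has $q=0$ or $q\ge1/t$. Apply it to $gAg^{-1}$, for which $q=t\,q(g)^2$. If $q(g)=0$, then $g$ is affine. Its slope is $\pm1$, since otherwise $\Gamma$ would contain arbitrarily small translations.

\begin{lem}\label{cusps}
Let $T=T_a$ belong to a continued fraction family over $\Gamma$, with $a$ outside the countable set of Lemma \ref{nonres}. Then $T$ has a moving cut $c$, the precursors of $c$ are dense, and every interval contains a subinterval over which $c$ is finitely related.
\end{lem}
\begin{proof}
Let $g\in\Gamma$ be the germ of $T^n$ at a regular point $x$, with $n$ large. Since $|g'(x)|=q(g)^{-2}|x-g^{-1}\infty|^{-2}$, (\ref{exp}) and (\ref{shimizu}) show that $g^{-1}\infty\to x$ as $n\to\infty$. Thus $\Gamma\infty$ is dense in $X$.

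Now let $x=h\infty$, $h\in\Gamma$, be interior to $X$, and follow its right-hand orbit. Until this orbit reaches a pole of the branch being applied, $T^n$ equals a single $g\in\Gamma$ to the right of $x$, and
\[0<q(gh)=q(h)|g'(x)|^{-1/2}.\]
By (\ref{exp}) and (\ref{shimizu}), this cannot go on forever. So the orbit reaches a pole, where moving cuts accumulate. Hence preimages of moving cuts are dense. Any two moving cuts are related by a germ $\phi=R^{-1}A^jR$ with $T\phi=T$, so these preimages are all precursors of any one moving cut $c$.

Fix a large $n$, and put $g_m:=F_m^+(F_n^-)^{-1}\in\Gamma$ and $s_m:=|g_m'(x_n)|$. By (\ref{dist}),
\begin{equation}\label{jet}
|g_m''(x_n)/g_m'(x_n)|\le D(1+s_m).
\end{equation}
Since $s_1<1$ and $s_m\to\infty$, we may choose $m$ with $s_m\le1<s_{m+1}$. Write $g_{m+1}=A^jhg_m$, where $h$ is one of the finitely many branches of $R$. The chain rule, (\ref{shimizu}) and (\ref{jet}) give
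\[\frac1t\le q(g_{m+1})\le q(h)\sqrt{s_m}+\frac{D}{\sqrt{s_{m+1}}}.\]
Hence one of $s_m,s_{m+1}$ lies in $[\varepsilon,1/\varepsilon]$, with $\varepsilon>0$ independent of $n$. The corresponding element of $\Gamma$ maps $x_n\in X$ into $X$, with first derivative bounded above and below and second derivative bounded. It therefore lies in a fixed compact subset of $\mathrm{PGL}_2(\R)$, and so in a fixed finite set $\F$. Thus (\ref{rel}) holds over any interval avoiding the poles of the elements of $\F$.
\end{proof}

We recall the maps of \cite{CKS1}. For integers $m,n\ge3$, let
\[\mu:=2\cos(\pi/m),\qquad\nu:=2\cos(\pi/n),\qquad t:=\mu+\nu,\qquad C(x):=\mu-1/x.\]
The group $G_{m,n}=\langle A,C\rangle$ is the discrete triangle group of signature $(m,n,\infty)$. For $\alpha\in(0,1)$ put $a:=(\alpha-1)t$. The map of \cite{CKS1} applies $C$ until the point leaves $[a,a+t)$, and then translates it back.

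\begin{lem}\label{triangle}
The maps $T_a$ with $R=C$ satisfy (\ref{exp}) on each of the parameter intervals $(-t,-\nu)$ and $(-\nu,0)$.
\end{lem}
\begin{proof}
See \S\ref{appendix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
By Proposition \ref{dense} and Lemmas \ref{nonres} and \ref{cusps}, Proposition \ref{key} applies for a.e.\ $a$. Matching at these parameters persists nearby, by Lemma \ref{nonres}. Lemma \ref{triangle} allows us to take $R=C$. An orbit of the map of \cite{CKS1} consists of the starting point and those points of the $T_a$-orbit which follow a non-trivial translation. A regular orbit contains infinitely many such points, since $C$ has finite order and $T_a$ is expanding. So the two orbits under that map also meet, at the same parameters and at all nearby ones.
\end{proof}

\subsection{Failure of matching for $(N,\alpha)$-expansions}\label{Nsec}

Now let $R(x)=N/x$ and $A(x)=x+1$, with $N\ge2$. We also use the map $T_0$ of $[0,1]$, whose digits are all integers $d\ge N$. For a word $w=d_1\cdots d_n$ of positive integers, put
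\[\psi_d(y):=\frac N{d+y},\qquad\psi_w:=\psi_{d_1}\cdots\psi_{d_n},\qquad\lambda(w):=|\psi_w'(0)|.\]
We have $|\psi_w'(y)|=N^n(q_n+q_{n-1}y)^{-2}$, where $q_{-1}=0$, $q_0=1$ and $q_i=d_iq_{i-1}+Nq_{i-2}\ge q_{i-1}$. So $\lambda(w)$ is the maximum of $|\psi_w'|$ on $[0,\infty)$, the function $\log|\psi_w'|$ is $2$-Lipschitz there, and $\lambda(uw)\le\lambda(u)\lambda(w)$.

Fix a prime $p$ dividing $N$. We use the following facts (\cite[Chapter II]{Se}). The group $\mathrm{PGL}_2(\Q_p)$ acts on a locally finite tree, and its action on the space of ends is the M\"obius action on $\mathbb P^1(\Q_p)$. The translation $A$ fixes a vertex $o$. A matrix of determinant $1$ whose trace is not a $p$-adic integer acts by translation along an axis. Let $\mathcal V$ be the vertex set, and let $\pi$ be the permutation representation on $\ell^2(\mathcal V)$.

Let $\mathcal W_n(\varepsilon)$ be the set of integer words $d_1\cdots d_n$ for which there are $y_0,\dots,y_n\in[0,1+\varepsilon]$ with $y_i=N/y_{i-1}-d_i$. It contains all digit words of length $n$ of all the maps $T_\alpha$, $0\le\alpha\le\varepsilon$.

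\begin{lem}\label{gap}
There are $\varepsilon>0$, $K>0$ and $\vartheta<1$ such that
\[\Big\|\sum_{w\in\mathcal W_n(\varepsilon)}\lambda(w)\pi(\psi_w)\Big\|\le K\vartheta^n\qquad(n\ge1).\]
\end{lem}
\begin{proof}
See \S\ref{appendix}.
\end{proof}

If $x$ has $T_\alpha$-digits $d_1,d_2,\dots$, call $(\psi_{d_1\cdots d_n}o)_{n\ge0}$ its \emph{$\alpha$-walk}. Since $\psi_d=RA^d$, all steps of this walk have the same length $e:=\mathrm{dist}(o,Ro)$.

\begin{lem}\label{ends}
For a.e.\ $x\in(0,1)$ and all sufficiently small $\alpha\ge0$, the $\alpha$-walk of $x$ converges to an end $\eta_\alpha(x)$. Moreover, $\eta_\alpha(x)\to\eta_0(x)$ as $\alpha\to0$.
\end{lem}
\begin{proof}
For a vertex $v$, the sum of $\lambda(w)$ over those $w\in\mathcal W_n(\varepsilon)$ with $\psi_wo=v$ is a matrix entry of the operator in Lemma \ref{gap}. The corresponding intervals $\psi_w([0,1+\varepsilon])$ therefore have total length $O(\vartheta^n)$. By the Borel--Cantelli lemma, a.e.\ $x$ has the following property: for each $r$ there is an $n_0$ such that all its $\alpha$-walks, $\alpha\le\varepsilon$, stay at distance greater than $r$ from $o$ from time $n_0$ on. As the steps are bounded, these walks converge to ends. For irrational $x$ and small $\alpha$, the first $n_0$ digits under $T_\alpha$ and $T_0$ agree. The rays from $o$ to $\eta_\alpha(x)$ and $\eta_0(x)$ then share at least $r-e$ edges.
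\end{proof}

Extend the measurable map $\eta:=\eta_0$ to almost all of $\R$ by $\eta(x+k):=\eta(x)+k$ for $k\in\Z$. Define
\[H(\xi):=\frac{\xi}{N^2}-\frac{N-1}N.\]

\begin{lem}\label{noneq}
The set $Y:=\{\xi\in[0,N^2):\eta(H\xi)\ne H\eta(\xi)\}$ has positive measure.
\end{lem}
\begin{proof}
The defining condition is invariant under $\xi\mapsto\xi+N^2$. If $Y$ were null, $\eta$ would commute a.e.\ with both $A$ and $H$. It would then commute a.e.\ with $H^jAH^{-j}$, which is translation by $N^{-2j}$. Now $\eta$ is not a.e.\ equal to $\infty$, since $\eta(\psi_Ny)=\psi_N\eta(y)$ and $\psi_N\infty=0$. So there is a bounded set $E\subset\R$ of positive measure on which $|\eta|_p$ is bounded, by $M$ say. For large $j$ the set $E\cap(E-N^{-2j})$ has positive measure. This gives $|N^{-2j}|_p\le M$ for all large $j$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Nthm}]
For small $\alpha>0$, the first two digits of $1+\alpha$ are $N-1$ and $N$, and
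\[T_\alpha(1+\alpha)=\frac{1-(N-1)\alpha}{1+\alpha},\qquad T_\alpha^2(1+\alpha)=\frac{N^2\alpha}{1-(N-1)\alpha}=\frac N{H(N/\alpha)}.\]
Take a transcendental $\xi\in Y$, and write $\xi=i+x$ and $H\xi=j+y$ with $i,j\in\Z$ and $x,y\in(0,1)$. Discarding a null set of $\xi$, assume that Lemma \ref{ends} holds for $x$ and $y$. Let $\alpha=\alpha_k:=N/(\xi+kN^2)$. For large $k$,
\[T_\alpha(\alpha)=x\qquad\text{and}\qquad T_\alpha^3(1+\alpha)=y.\]

Suppose that the orbits of $\alpha$ and $1+\alpha$ meet. Then $x=\psi_u(z)$ and $y=\psi_w(z)$, where $z$ lies on both orbits and $u,w$ are initial words of the $T_\alpha$-expansions of $x,y$. The rational M\"obius maps $HA^i\psi_u$ and $A^j\psi_w$ agree at the transcendental point $z$, so they are equal. Applying them to the $\alpha$-walk of $z$ gives
\[HA^i\eta_\alpha(x)=A^j\eta_\alpha(y).\]
If this held for infinitely many $k$, Lemma \ref{ends} would give $H\eta(\xi)=\eta(H\xi)$, contrary to $\xi\in Y$.

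Thus, for a.e.\ $\xi\in Y$, the orbits for $\alpha_k$ are disjoint for all large $k$. The maps $\xi\mapsto\alpha_k$ send $[0,N^2)$ onto consecutive intervals accumulating at $0$, with distortion tending to $1$. By Fatou's lemma, the parameters with disjoint orbits have lower density at least $|Y|/N^2$ at $0$. This is positive by Lemma \ref{noneq}.
\end{proof}

\section{Appendix: proofs of technical lemmas}\label{appendix}

\begin{proof}[Proof of Lemma \ref{growth}]
Call the intervals $\omega_n(b)$ \emph{cells} of generation $n$. For such a cell $\omega$ put $\|\omega\|:=\sup_\omega1/|x_n'|$, and call $\omega$ \emph{short} if $|x_n(\omega)|<\delta$. Fix $L$ with $\kappa\theta^L\ge8$. An \emph{heir} of a short cell $\omega$ is a short cell $\omega'\subset\omega$ of generation $n+L$ such that all intermediate cells are short. We claim that every parameter outside a countable set has a neighbourhood $W$ for which some $\delta>0$ gives
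\begin{equation}\label{heirs}
\sum_{\omega'\text{ heir of }\omega}\|\omega'\|\le\frac12\|\omega\|
\end{equation}
for all short cells $\omega\subset W$ of large generation. This suffices. Indeed, the parameters in $\omega$ whose later cells are all short then have measure at most $\delta2^{-k}\|\omega\|$ for every $k$, and there are countably many cells.

First consider a continued fraction family, and take $\delta<t/2$. The break points and poles of $R$ divide $\omega$ into a bounded number of intervals. On each, $b\mapsto R(x_n(b))-b$ is monotone when $n$ is large, and the cells of generation $n+1$ are the preimages of the intervals $(jt,(j+1)t)$. All but two of them map onto such an interval, and so are not short. Hence $\omega$ has at most $K^L$ heirs, with $K$ independent of $\delta$. The branches involving a translation $A^j$ have derivative tending uniformly to infinity with $|j|$. So we may declare all but finitely many branches \emph{steep}, in such a way that $|(T_b^L)'|\ge4K^L$ along every orbit segment using a steep branch. The heirs which use a steep branch in these $L$ steps contribute at most $\|\omega\|/4$ to (\ref{heirs}). In a sliding family, no branch is declared steep.

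Now consider the remaining heirs, in either kind of family. At an endpoint $b\in\omega$ of such an heir, one of $x_n(b),\dots,x_{n+L-1}(b)$ lies at an end of the interval of definition of a non-steep branch. So $(b,x_n(b))$ lies on one of finitely many analytic graphs, obtained locally by pulling back these ends under fewer than $L$ non-steep branches. At a parameter outside a countable set, any two of these graphs either coincide nearby or take different values. Choose $W$ and $\delta$ so that distinct graphs have ranges over $W$ more than $\delta$ apart. Then the graph of $x_n$ over $\omega$ meets at most one of them. For large $n$ it does so at most once, by (\ref{pardist}). Hence there are at most two remaining heirs, and each contributes at most $\|\omega\|/8$. This proves (\ref{heirs}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{triangle}]
Put $B(x):=C(x)-t=-\nu-1/x$. Conjugation by $x\mapsto-x$ exchanges the roles of $\mu$ and $\nu$, so we may assume $-\nu<a<0$. The maps $B$ and $C$ preserve the metrics $|dx|/Q_B$ and $|dx|/Q_C$, respectively, where
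\[Q_B(x):=1+x(x+\nu),\qquad Q_C(x):=1+x(x-\mu).\]
Let $Q$ be the $t$-periodic function equal to $Q_B$ on $[-\nu,0]$ and to $Q_C$ on $[0,\mu]$. It is continuous, and $0<Q\le1$. We measure derivatives in the metric $|dx|/Q$.

The elliptic map $C$ has order $m$, and its first $m-2$ iterates send $(\mu,\infty)$ into $(0,\mu)$. Hence, for $x\in(\mu,a+t)$, the point $T_a^{m-1}x$ is congruent modulo $t$ to $C^{-1}x=B^{-1}(x-t)$. Grouping these $m-1$ steps into one, we obtain the map of $\R/t\Z$ given by
\[B^{-1}\text{ on }(-\nu,a),\qquad B\text{ on }(a,0),\qquad C\text{ on }(0,\mu).\]
It suffices to show that this map is expanding.

Its three branches move points to the left, right and left, respectively, by at least $\min\{2-\mu,2-\nu\}$. So a point of $(-\nu,0)$ or $(0,\mu)$ makes a bounded number of isometric steps within that interval, and then leaves it. Let $z\in\R$ be its position at that moment, before reduction modulo $t$, and let $s$ be the distance from $z$ to the interval. The last step expands by $Q_B(z)/Q(z)$ or $Q_C(z)/Q(z)$, which is at least $1+s$.

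If $s$ is small, then modulo $t$ the point $z$ lies near $0$ or just to the left of $\mu$. In the second case $m-2$ further steps bring it near $0$, because $C^{m-2}\mu=0$. From near $0$, the next step leads far out along $\R$ and expands by at least $2$. Thus no step contracts, and a definite factor is gained within a bounded number of steps. All bounds are locally uniform in $a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
All operators below have non-negative entries, so entrywise inequalities pass to their norms. We write $K$ for various constants depending only on $N$.

\smallskip
\emph{Step 1.} There is no sequence of unit vectors in $\ell^2(\mathcal V)$ which is asymptotically invariant under both $A$ and $B:=RAR$. Otherwise their squared moduli would accumulate on a probability measure on the compact space $\mathcal V\cup\mathbb P^1(\Q_p)$, invariant under $A$ and $B$. The element $AB$ has determinant $1$ and trace $2+1/N$, so this measure would be carried by the two ends fixed by $AB$. But the only finite $A$-orbit of ends is $\{\infty\}$, and $AB\infty=N+1$.

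\smallskip
\emph{Step 2.} Consider words with all digits at least $N$. For $y\in[0,1]$ put
\[P_w(y):=|\psi_w'(y)|\frac{N+y}{N+\psi_w(y)},\qquad M_n(y):=\sum_{|w|=n}P_w(y)\pi(\psi_w).\]
Then $P_{uw}(y)=P_u(\psi_wy)P_w(y)$, and $P_d(y)=(N+y)/((d+y)(d+y+1))$ for a single digit. Hence $\sum_{|w|=n}P_w(y)=1$. The functions $\log P_w$ are uniformly Lipschitz, and $P_w$ is comparable to $\lambda(w)$.

Let $v$ have length $k$. Each of the four words $w\in\{N,N+1\}^2$ carries a definite proportion of $\sum_{|w|=2}P_{vw}(y)$, uniformly in $v$ and $y$. The quotients $\psi_w^{-1}\psi_{w'}$ of the four corresponding maps include $A$ and $A^{-N}BA^N$. By Step 1 and uniform convexity of $\ell^2$, there is thus a $\tau<1$, independent of $k$, $v$ and $y$, with
\[\Big\|\sum_{|w|=2}P_{vw}(y)\pi(\psi_w)\Big\|\le\tau\sum_{|w|=2}P_{vw}(y).\]
The interval $\psi_v([0,1])$ has length at most $N^{-k}$, so
\[M_{n+k+2}(y)\le\exp(KN^{-k})\sum_{|v|=k}M_n(\psi_v0)\,\pi(\psi_v)\sum_{|w|=2}P_{vw}(y)\pi(\psi_w).\]
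Choose $k$ with $\tau\exp(KN^{-k})<1$. Then $\sup_y\|M_n(y)\|$ decays exponentially. So, for some $\vartheta_0\in(1/N,1)$, the sum of $\lambda(w)\pi(\psi_w)$ over the words of length $n$ with digits at least $N$ has norm at most $K\vartheta_0^n$.

\smallskip
\emph{Step 3.} For small $\varepsilon$, all digits of words in $\mathcal W_L(\varepsilon)$ are at least $N-1$. If $d_i=N-1$, then $y_i=1+O(\varepsilon)$, so $d_{i+1}$ is $N-1$ or $N$. In the latter case $y_{i+1}=O(\varepsilon)$, and so $d_{i+2}\ge1/(K\varepsilon)$. Hence each word either contains a digit of size at least $1/(K\varepsilon)$, or has the form $u(N-1)^j$ or $u(N-1)^jN$, where $j\ge0$ and all digits of $u$ are at least $N$.

The map $\psi_{N-1}$ fixes $1$ with derivative $-1/N$, so $\lambda((N-1)^j)\le KN^{-j}$. By Step 2, the words of these two forms contribute an operator of norm at most $KL\vartheta_0^L$. Fix $L$ so that this is below $1/4$. Since $\lambda(w)\le\prod_iN/d_i^2$, the words containing a large digit contribute less than $1/4$ once $\varepsilon$ is small enough. The operator in the lemma then has norm at most $1/2$ for $n=L$. These norms are finite and submultiplicative in $n$, because $\mathcal W_{n+n'}(\varepsilon)\subset\mathcal W_n(\varepsilon)\mathcal W_{n'}(\varepsilon)$ and $\lambda$ is submultiplicative. The lemma follows.
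\end{proof}

\end{document}
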